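\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Sc}{\operatorname{Sc}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Square functions for convex hypersurfaces]{Square Functions for Convex Hypersurfaces:\\ The Pick Form and Affine Surface Area}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the curvature of an arbitrary convex hypersurface is detected by the Pick cubic form of the hyperbolic affine sphere that it bounds. For every bounded convex domain in $\R^n$, at almost every boundary point, the Gau\ss\ curvature is positive exactly when the Pick form is square integrable over a non-tangential region. The proof uses the Cheng--Yau solution as a defining function to extend the curvature to the interior. We also obtain an exact formula for the $L_p$ affine surface areas, and we characterise the cubic differentials of planar domains with non-zero affine perimeter.
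\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Hyperbolic affine spheres provide the main link between convex projective geometry and geometric analysis. By the work of Loewner--Nirenberg and Cheng--Yau~\cite{LN,CY1,CY2}, every bounded convex domain $\Omega\subset\R^n$, $n\geq2$, has a canonical defining function. This is the unique concave $v\in C^\infty(\Omega)\cap C(\overline\Omega)$ with
\begin{equation}\label{MA}
\det(-D^2v)=v^{-n-2}\ \text{ in }\Omega\,,\qquad v|_{\partial\Omega}=0\,.
\end{equation}
It determines the complete {\it Blaschke metric} $g=-D^2v/v$ and the {\it Pick cubic form} $C$, which vanishes only for ellipsoids. In the plane, $C$ is the real part of a holomorphic cubic differential.

A basic question is how these interior data encode the boundary. Dumas and Wolf~\cite{DW} pose it as the problem of matching classes of convex domains with classes of cubic differentials. Answers are known for planar domains covering closed surfaces~\cite{Labourie,Loftin1} or surfaces of finite area~\cite{BH1}, for Gromov hyperbolic domains~\cite{BH2}, for polygons~\cite{DW}, and for the edges and corners produced by poles~\cite{Nie1}. For smooth, strictly convex boundaries in any dimension, Marugame~\cite{Marugame} studies the asymptotics of $v$. None of these results determines where a general convex hypersurface is curved.

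In this article we answer that question, in all dimensions and with no hypothesis beyond convexity. By Alexandrov's theorem~\cite{Alexandrov}, $\partial\Omega$ has a Gau\ss\ curvature $\kappa\geq0$ almost everywhere. Take the origin to lie in $\Omega$. For $p\in\partial\Omega$ and $R>0$, let $\Gamma_R(p)$ be the $R$-neighbourhood of the segment $[0,p)$ in the Blaschke metric. We define the {\it Pick square function}
$$
S_R(p):=\int_{\Gamma_R(p)}|C|^2\,dV=\int_{\Gamma_R(p)}\big(\Sc+n(n-1)\big)\,dV\,,
$$
where $\Sc$ and $dV$ are the scalar curvature and volume element of $g$. Our main result is the following:

\begin{theorem}\label{main}
Let $\Omega\subset\R^n$ be a bounded convex domain containing the origin, and let $R>0$. Then for almost every $p\in\partial\Omega$,
$$
\kappa(p)>0\quad\Longleftrightarrow\quad S_R(p)<\infty\,.
$$
\end{theorem}

\noindent
Mere decay of $C$ does not suffice: in Example~\ref{singular} the form $C$ tends to zero at the boundary, yet $\kappa=0$ almost everywhere.

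Theorem~\ref{main} is a projective counterpart of the theorem of Bishop and Jones~\cite{BJ}, which locates the tangent points of a Jordan curve by a square function of the Schwarzian derivative. That result has its roots in the area theorem of Calder\'on and Stein~\cite{Calderon,Stein}, and we borrow their idea of integrating by parts over a union of cones. A related global result links square integrability on maximal surfaces in anti-de Sitter space to Weil--Petersson homeomorphisms~\cite{DMSST}.

Our main tool is an extension of the curvature to the interior. Using a defining function normalised by a differential equation for this purpose is familiar from CR and conformal geometry~\cite{Fefferman,GW}. Let $\nu$ be the outward unit normal, and write
$$
\kappa_0:=\frac{\kappa}{(p\cdot\nu)^{n+1}}\,,\qquad dm:=(p\cdot\nu)\,d\mathcal H^{n-1}
$$
for the centro-affine curvature and the cone measure. The required extension of $\kappa_0$ is
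$$
k:=(v\psi)^{-n-1}\,,\qquad \psi:=v-x\cdot Dv\,.
$$
It obeys a family of exact divergence identities, which also give our second result:

\begin{theorem}\label{area}
For every bounded convex domain containing the origin and every $0<\theta<1$,
$$
\int_{\partial\Omega}\kappa_0^\theta\,dm
= n\int_\Omega k^\theta\,dx-\frac{\theta(1-\theta)}{n+1}\int_\Omega k^\theta\,|\nabla\log k|^2\,v^n\psi\,dV\,,
$$
and all three integrals are finite.
\end{theorem}

\noindent
The left hand side is Lutwak's $L_p$ affine surface area~\cite{Lutwak}, with $p=n\theta/(1-\theta)$. For $\theta=\frac1{n+1}$ it is Blaschke's affine surface area $\int\kappa^{1/(n+1)}d\mathcal H^{n-1}$. Earlier descriptions of such integrals are as limits, through floating bodies~\cite{SW} or the growth of Hilbert balls~\cite{BBV}.

In the plane, the metric $g$ and its curvature $K$ are determined by the underlying Riemann surface and its cubic differential (see~\cite[Section 2]{Nie2}). Our last result therefore solves the Dumas--Wolf problem for the class of domains with non-zero affine perimeter:

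\begin{theorem}\label{planar}
For a bounded convex domain $\Omega\subset\R^2$ the following are equivalent:
\begin{enumerate}
\item[(i)] The affine perimeter of $\Omega$ is non-zero.
\item[(ii)] The equation $\Delta f=(K+1)f$ has a non-zero bounded solution on $(\Omega,g)$.
\item[(iii)] Brownian motion $B_t$ on $(\Omega,g)$ has $\int_0^\infty|C|^2(B_t)\,dt<\infty$ with positive probability.
\end{enumerate}
\end{theorem}

The plan of the article is as follows. Section~\ref{spheres} recalls the facts we need about affine spheres. In Section~\ref{calculus} we develop the defining function calculus and deduce Theorem~\ref{area}. Theorem~\ref{main} is proved in Section~\ref{square}. Section~\ref{plane} treats planar domains and ends with examples.

\subsection{Conventions}

We write $D$ and a dot for the Euclidean derivative and inner product. The symbols $\nabla$, $\Delta$, $\dv$, $\ip{\ }{\ }$, $|\ |$, $\dist$ and the balls $B(z,R)$ all refer to $g$, which is also used to identify vectors with covectors. For a vector $Y$, the two-tensor $C_{abc}Y^c$ is denoted $C(Y)$, and $|C|^2=C_{abc}C^{abc}$. The letter $M$ stands for a positive constant that may change from line to line. It may depend on $\Omega$ and on other fixed data, but not on the point considered. On $\partial\Omega$, ``almost every'' refers to $\mathcal H^{n-1}$, or equivalently to $m$.

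\section{Hyperbolic affine spheres}\label{spheres}

The affine sphere over $\Omega$ and its conormal are the maps
$$
X:=\frac{(1,x)}{v}\in\R^{n+1}\,,\qquad U:=(\psi,Dv)\in(\R^{n+1})^*\,.
$$
By strict concavity, $U_x(1,z)=v(x)+(z-x)\cdot Dv(x)$ is positive for all $z\in\overline\Omega$. Thus $U_x$ is positive on the closed cone over $\Omega$ with the vertex removed. The structure equations are~\cite{Calabi,NS,Loftin2}
\begin{equation}\label{structure}
\nabla_a\nabla_bX=g_{ab}X+C_{ab}{}^c\nabla_cX\,,\qquad
\nabla_a\nabla_bU=g_{ab}U-C_{ab}{}^c\nabla_cU\,.
\end{equation}
Both $C$ and $\nabla C$ are totally symmetric and trace-free. Moreover
$$
\Sc=-n(n-1)+|C|^2\,,\qquad dV=v^{-n-1}dx\,.
$$
We rely on four standard facts.
\begin{enumerate}
\item[(A)] The function $v$ is real analytic and $g$ is complete. If $C\equiv0$, then $\Omega$ is an ellipsoid and $X$ is a hyperboloid~\cite{CY1,CY2,NS}.
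\item[(B)] The affine sphere is equivariant under volume preserving linear maps of $\R^{n+1}$, so it is defined for every properly convex domain in $\R P^n$. For an affine map $A$ of $\R^n$ one has $v_{A\Omega}\circ A=|\det A|^{1/(n+1)}v_\Omega$. If $\Omega'\subset\Omega$, then $v_{\Omega'}\leq v_\Omega$ by the comparison principle.
\item[(C)] The projective group acts cocompactly on the space of pairs (properly convex domain, point in it), with the Hausdorff topology~\cite{Benzecri}.
\item[(D)] If $\Omega_j\to\Omega_\infty$ in the Hausdorff topology of $\R P^n$ and $\Omega_\infty$ is properly convex, then the affine spheres converge smoothly on compact subsets of $\Omega_\infty$~\cite{BH1}.
\end{enumerate}

By (C) and (D), the metric $g$ has bounded geometry, and $C$ is bounded together with all its derivatives. The symmetries of $\nabla C$ show that $\Delta C$ is a contraction of the curvature with $C$. Hence $\Delta|C|^2\geq-M|C|^2$, and the mean value inequality gives, for each fixed $R>0$,
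\begin{equation}\label{mean}
|C|^2(z)\leq M\int_{B(z,R)}|C|^2\,dV\,.
\end{equation}

\section{Defining function calculus}\label{calculus}

The first components of $X$ and $U$ are $\varphi:=1/v$ and $\psi$. Concavity gives $\psi\geq v(0)>0$. We set
$$
\xi:=\nabla\log\varphi\,,\qquad\eta:=\nabla\log\psi\,,\qquad a:=\log(\psi/\varphi)\,,\qquad\zeta:=\nabla a=\eta-\xi\,,
$$
$$
E:=\frac1{\varphi\psi}=\frac v\psi\,,\qquad W:=\varphi^{-n}\psi\,.
$$
Thus $k=e^{-(n+1)a}$, and $E\to0$ at $\partial\Omega$. Equation~\eqref{structure} yields
\begin{equation}\label{riccati}
\nabla\xi=g-\xi\otimes\xi+C(\xi)\,,\qquad\nabla\eta=g-\eta\otimes\eta-C(\eta)\,.
\end{equation}
Subtracting these, and then tracing, we find
\begin{equation}\label{zeta}
\nabla\zeta=-\eta\otimes\zeta-\zeta\otimes\xi-C(\xi+\eta)\,,\qquad\Delta a=-\ip{\xi+\eta}{\zeta}\,.
\end{equation}
Let $\mathbf x$ be the Euler vector field. Since $d\psi=-D^2v(\mathbf x,\cdot)=v\,g(\mathbf x,\cdot)$, we have
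\begin{equation}\label{euler}
\eta=E\,\mathbf x\,,\qquad\ip\xi\eta=1-E\,.
\end{equation}
So the flow lines of $\eta$ are the rays from the origin. Our key identity is the following:

\begin{proposition}\label{divergence}
For a smooth function $\Phi$ of one variable, put $Y_\Phi:=\Phi(a)\,\eta+\frac1{n+1}\Phi'(a)\,\zeta$. Then
$$
\dv(WY_\Phi)=W\Big[\Big(\Phi'(a)+\frac{\Phi''(a)}{n+1}\Big)|\zeta|^2+nE\,\Phi(a)\Big]\,.
$$
\end{proposition}

\begin{proof}
We have $\nabla W=W(\eta-n\xi)$. Equations~\eqref{riccati}--\eqref{euler} then give
$$
\dv(W\eta)=nWE\,,\qquad
\dv(W\zeta)=-(n+1)W\ip\xi\zeta=(n+1)W\big(|\zeta|^2-\ip\eta\zeta\big)\,.
$$
On expanding $\dv(WY_\Phi)$, the two terms containing $\ip\eta\zeta$ cancel.
\end{proof}

\subsection{Uniform estimates}

We measure the failure of our data to be those of a horospherical region in hyperbolic space by
$$
\epsilon:=|C|+|\zeta|+E\,.
$$

\begin{lemma}\label{compact}
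The fields $\xi$ and $\eta$ are bounded, together with all their derivatives. Suppose that $z_j\to\partial\Omega$ and $\int_{B(z_j,R)}|C|^2dV\to0$ for some $R>0$. Then $\epsilon\to0$ uniformly on $B(z_j,R')$, for every $R'>0$.
\end{lemma}

\begin{proof}
Let $z_j$ be any sequence in $\Omega$. By (C) and (D), after applying volume preserving linear maps and passing to a subsequence, the pointed affine spheres converge.

The function $\varphi/\varphi(z_j)$ is the pairing of $X$ with a covector that is positive on the cone and equals $1$ on $X(z_j)$. Likewise, $\psi/\psi(z_j)$ is the pairing of $U$ with a vector in the cone on which $U_{z_j}$ equals $1$. The limit of $X(z_j)$ is interior to the limit cone, and that of $U_{z_j}$ is interior to its dual. So these covectors and vectors stay bounded. Thus $\xi$ and $\eta$ are bounded, and~\eqref{riccati} bounds their derivatives.

Under the second hypothesis, the limiting cubic form vanishes on an open set. By (A) the limit is a hyperboloid, so $C\to0$ on $B(z_j,R')$. On a hyperboloid, a linear function that is non-negative on the cone has logarithmic gradient of length at most one. Hence $|\xi|,|\eta|\leq1+o(1)$ on $B(z_j,R')$. There we also have $E\to0$, so $\ip\xi\eta\to1$ and therefore $\zeta\to0$.
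\end{proof}

In particular, $a$, $\log\psi$ and $\log W$ are Lipschitz for $g$. By~\eqref{euler}, $|\eta|\geq1/M$ outside a compact set. Rays have infinite length, so $\psi$ increases to infinity along each of them, and this is uniform by Dini's theorem.

Write points as $x=rp$ with $p\in\partial\Omega$ and $0\le r<1$. Let $\Omega_T:=\{\psi\geq T\}$. We always take $T$ so large that
\begin{equation}\label{deep}
r\geq\tfrac12\,,\qquad E\leq\tfrac12\,,\qquad M^{-1}\leq|\eta|\leq M\qquad\text{on }\Omega_T\,.
\end{equation}
Let $s$ be the flow parameter of $\eta$, so that $ds=dr/(rE)$ and $d\log\psi/ds=|\eta|^2$. Since $\log\psi$ is Lipschitz, a ray in $\Omega_T$ spends a bounded $s$-time in any ball of fixed radius. From $dx=r^{n-1}dr\,dm$ we obtain
\begin{equation}\label{polar}
W\,dV=\frac{dx}{E}=r^n\,ds\,dm\,.
\end{equation}
Consequently the flux of a vector field $WY$ through $\{\psi=T\}$ is
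\begin{equation}\label{flux}
\mathcal F_T(Y):=\int_{\partial\Omega}r^n\,\frac{\ip Y\eta}{|\eta|^2}\,dm(p)\,,
\end{equation}
where the integrand is evaluated at the point of $[0,p)$ with $\psi=T$.

We shall also use two bounds, valid for $r\geq\frac12$:
\begin{equation}\label{crude}
E\leq M(1-r)\,,\qquad e^a\leq\frac M{1-r}\,.
\end{equation}
The first holds because $dE/dr=-\ip{\xi+\eta}\eta/r$ is bounded and $E\to0$. For the second, the inequality $0\leq v(x)+(p-x)\cdot Dv(x)$ gives $\psi\leq v/(1-r)$, while $e^a=v\psi$.

\subsection{Boundary values}

We now show that $k$ extends the centro-affine curvature.

\begin{lemma}\label{values}
Let $p$ be a point at which $\partial\Omega$ is twice differentiable in Alexandrov's sense. Then $k(rp)\to\kappa_0(p)$ as $r\to1$. If $\kappa(p)>0$, then also $\epsilon\to0$ uniformly on $B(rp,R')$, for every $R'>0$.
\end{lemma}

\begin{proof}
Under a linear map $A$, both $k$ and $\kappa_0$ are multiplied by $|\det A|^{-2}$. So we may assume that $p=-e_n$ and that the tangent hyperplane at $p$ is horizontal. Put $y:=x_n+1$. Near $p$ the boundary is the graph $y=\frac12H(x',x')+o(|x'|^2)$, and $\kappa_0(p)=\det H$.

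Let $t:=1-r$ and $A_t(x',y):=(t^{-1/2}x',t^{-1}y)$. This map sends $rp$ to $(0,1)$. By (B), the solution on $A_t\Omega$ is $v_t=t^{-1/2}\,v\circ A_t^{-1}$.

Suppose first that $H$ is positive definite. Then $A_t\Omega$ converges in $\R P^n$ to the paraboloid $P_H:=\{2y>H(x',x')\}$, whose solution is
$$
v_H=(\det H)^{-\frac1{2(n+1)}}\big(2y-H(x',x')\big)^{1/2}\,.
$$
On the ray we have $\psi=v+r\,\partial_yv$. So by (D),
$$
e^{a(rp)}=\big(t\,v_t^2+r\,v_t\,\partial_yv_t\big)(0,1)\longrightarrow(\det H)^{-\frac1{n+1}}\,.
$$
A paraboloid is projectively an ellipsoid, so $C\to0$ on $B(rp,1)$ and Lemma~\ref{compact} applies.

Now suppose that $\det H=0$. For $\delta>0$, the domains $A_t\Omega\cap P_{H+\delta I}$ converge to $P_{H+\delta I}$. By (B) and (D),
$$
\liminf_{t\to0}v_t(0,1)^2\geq2\det(H+\delta I)^{-\frac1{n+1}}\,.
$$
As $\delta$ is arbitrary, $v_t(0,1)\to\infty$. By~\eqref{crude}, $e^a=v^2/E\geq v_t(0,1)^2/M$, so $k\to0$.
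\end{proof}

\subsection{Affine surface area}

\begin{proof}[Proof of Theorem~\ref{area}]
The map $x\mapsto-Dv/\psi$ takes values in the polar body $\Omega^\circ$. It is injective, because two proportional affine functions that touch $v$ from above must be equal, and $v$ is strictly concave. Its derivative is $\psi^{-1}(I+\psi^{-1}Dv\otimes x)(-D^2v)$, whose determinant is $k$ by~\eqref{MA}. Hence
\begin{equation}\label{dual}
\int_\Omega k\,dx\leq\operatorname{Vol}(\Omega^\circ)<\infty\,.
\end{equation}
Apply Proposition~\ref{divergence} with $\Phi(a)=e^{-\theta(n+1)a}=k^\theta$, for $0<\theta\leq1$. Then $Y_\Phi=k^\theta\big((1-\theta)\eta+\theta\xi\big)$. Integrating over $\{\psi\leq T\}$ and using~\eqref{euler},~\eqref{polar} and~\eqref{flux}, we get
\begin{multline}\label{truncated}
\int_{\partial\Omega}r^nk^\theta\Big(1-\theta+\theta\,\frac{1-E}{|\eta|^2}\Big)dm\\
=n\int_{\psi\leq T}k^\theta dx-(n+1)\theta(1-\theta)\int_{\psi\leq T}k^\theta|\zeta|^2\,W\,dV\,.
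\end{multline}
For $\theta=1$, together with~\eqref{deep} and~\eqref{dual}, this bounds $\int k\,dm$ on the level sets $\{\psi=T\}$ independently of $T$. So for $\theta<1$ the integrands on the left of~\eqref{truncated} are uniformly integrable.

By Lemma~\ref{values} they converge almost everywhere to $\kappa_0^\theta$. Indeed, where $\kappa>0$ we have $|\eta|\to1$, and where $\kappa=0$ we have $k\to0$ while the bracket stays bounded. Now let $T\to\infty$, using monotone convergence on the right. The first term there is finite by~\eqref{dual}, hence so is the second. Finally $|\nabla\log k|=(n+1)|\zeta|$ and $W=v^n\psi$.
\end{proof}

\section{The square function}\label{square}

To prove Theorem~\ref{main} we localise Proposition~\ref{divergence} to a neighbourhood of a family of rays. For a compact set $F\subset\partial\Omega$, let $\mathcal T_F$ be the union of the rays $[0,p)$ with $p\in F$, and let $d_F:=\dist(\cdot,\mathcal T_F)$.

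\begin{definition}
A compact set $F\subset\partial\Omega$ is {\it regular} if, for every $R'>0$, we have $\epsilon(z)\to0$ as $z\to\partial\Omega$ within $\{d_F\leq R'\}$.
\end{definition}

\begin{remark}\label{egorov}
Let $A\subset\partial\Omega$ be measurable. Suppose that for each $p\in A$ and each $R'$, the function $\epsilon$ tends to zero on $B(rp,R')$ as $r\to1$. Egorov's theorem, applied for $R'=1,2,\ldots$, shows that up to a null set $A$ is a countable union of regular sets. The hypothesis holds for $A=\{S_R<\infty\}$ by Lemma~\ref{compact}, and for $A=\{\kappa>0\}$ by Lemma~\ref{values}.
\end{remark}

\subsection{Cutoffs}

In dimensions $n\geq3$ the shadows of Blaschke balls on $\partial\Omega$ can be arbitrarily eccentric. The next lemma avoids covering arguments for them by using the radial flow.

\begin{lemma}\label{cutoff}
Let $F$ be regular and $0<R_0<R_1$. Put $\chi:=\chi_0\circ d_F$, where $\chi_0$ equals $1$ on $[0,R_0]$, vanishes on $[R_1,\infty)$, and is linear in between. For $T$ large the following hold.
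\begin{enumerate}
\item[(a)] Let $F'\subset F$ be compact, and let $z\in\Omega_T$ have $d_{F'}(z)<R_1$. Then $d_{F'}\leq d_{F'}(z)$ on $[0,z]\cap\Omega_T$.
\item[(b)] The function $\chi$ is non-increasing along rays in $\Omega_T$, and $\int_{\Omega_T}|\nabla\chi|\,W\,dV<\infty$.
\item[(c)] If $Y$ is a smooth vector field that is bounded on $\Omega_T\cap\operatorname{supp}\chi$, then
$$
\sup_{T'>T}\Big|\int_{T\leq\psi\leq T'}\chi\,\dv(WY)\,dV\Big|<\infty\,.
$$
\end{enumerate}
\end{lemma}

\begin{proof}
Let $z\in\Omega_T$ have $0<d_{F'}(z)\leq R_1$, and let $\gamma$ be a unit speed minimising geodesic from $\mathcal T_{F'}$ to $z$. For $T$ large, independently of $F'$ and $z$, the curve $\gamma$ avoids the origin and lies where $|C||\eta|\leq\frac34$.

Put $h:=\ip\eta{\gamma'}$. The set $\mathcal T_{F'}$ is invariant under the flow of $\eta$ in both directions, so $h(0)=0$ by the first variation formula. By~\eqref{riccati},
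$$
h'=1-h^2-C(\eta,\gamma',\gamma')\geq\tfrac14-h^2\,.
$$
Therefore, at $z$,
\begin{equation}\label{outward}
\ip\eta{\gamma'}\geq\tfrac12\tanh\big(\tfrac12d_{F'}(z)\big)>0\,.
\end{equation}
By first variation again, $d_{F'}$ decreases when $z$ moves backwards along its ray. This proves (a), and with it the monotonicity of $\chi$.

Where $d_F$ is differentiable and positive, $\nabla d_F=\gamma'$. So~\eqref{outward} gives $|\nabla\chi|\leq-M\ip\eta{\nabla\chi}$ almost everywhere in $\Omega_T$. By~\eqref{polar},
$$
\int_{\Omega_T}|\nabla\chi|\,W\,dV\leq M\int_{\partial\Omega}\int\Big(-\frac{d\chi}{ds}\Big)ds\,dm\leq M\,m(\partial\Omega)\,,
$$
which proves (b). The integral in (c) equals
$$
\mathcal F_{T'}(\chi Y)-\mathcal F_T(\chi Y)-\int_{T\leq\psi\leq T'}\ip Y{\nabla\chi}\,W\,dV\,,
$$
and each term is bounded by~\eqref{deep},~\eqref{flux} and (b).
\end{proof}

\subsection{From the square function to curvature}

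\begin{proposition}\label{forward}
For almost every $p$ with $S_R(p)<\infty$ we have $\kappa(p)>0$.
\end{proposition}

\begin{proof}
By Remark~\ref{egorov} it suffices to treat a regular set $F$ on which $S_R$ is bounded. Take $\chi$ from Lemma~\ref{cutoff} with $R_0=R/4$ and $R_1=R/2$. Choose $T$ so large that $\epsilon$ is small on $\Omega_T\cap\operatorname{supp}\chi$.

We first show that
\begin{equation}\label{energy}
\int_{\Omega_T}\chi\,|\zeta|^2\,W\,dV<\infty\,.
\end{equation}
Let $z\in\Omega_T$ have $\chi(z)>0$. Then $z$ lies within $R/2$ of $[0,p)$ for some $p\in F$. By Lemma~\ref{cutoff}(a) with $F'=\{p\}$, so does the whole segment $\ell:=[0,z]\cap\Omega_T$. The balls of radius $R/2$ centred on $\ell$ are thus contained in $\Gamma_R(p)$. Since $\ell$ spends a bounded time in each ball of this radius,~\eqref{mean} gives
$$
\int_\ell|C|^2\,ds\leq M\,S_R(p)\leq M\,.
$$
Next,~\eqref{zeta} shows that along $\ell$,
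$$
\frac12\frac{d|\zeta|^2}{ds}=-|\eta|^2|\zeta|^2-\ip\zeta\eta^2+\ip\zeta\eta|\zeta|^2-C(\xi+\eta,\eta,\zeta)\,.
$$
Here $|\eta|^2=1-E+\ip\zeta\eta=1+O(\epsilon)$. Hence $d|\zeta|^2/ds\leq-|\zeta|^2+M|C|^2$, and integrating gives $\int_\ell|\zeta|^2ds\leq M$. This bound is independent of $z$, so~\eqref{energy} follows from~\eqref{polar}.

Now use Proposition~\ref{divergence} with $\Phi(a)=\log(1+e^a)$. This function is positive, and $0\leq\Phi',\Phi''\leq1$. By Lemma~\ref{cutoff}(b), the term $\Phi(a)\ip\eta{\nabla\chi}$ is non-positive. Therefore
$$
\dv(\chi WY_\Phi)\leq W\big(2\chi|\zeta|^2+nE\,\Phi(a)+M|\nabla\chi|\big)\,.
$$
The right hand side is integrable over $\Omega_T$. For the first and last terms this is~\eqref{energy} and Lemma~\ref{cutoff}(b). For the middle term, $WE\,dV=dx$, and $\Phi(a)\leq M+\log\frac1{1-r}$ by~\eqref{crude}.

It follows that $\mathcal F_{T'}(\chi Y_\Phi)$ is bounded above as $T'\to\infty$. On the other hand $\chi=1$ on $\mathcal T_F$, so by~\eqref{deep} and~\eqref{flux},
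$$
\mathcal F_{T'}(\chi Y_\Phi)\geq2^{-n}\int_F\Phi(a)\,dm-M\,,
$$
with $a$ evaluated on $\{\psi=T'\}$. By Fatou's lemma and Lemma~\ref{values}, the function $\log\big(1+\kappa_0^{-1/(n+1)}\big)$ is integrable over $F$. Hence $\kappa>0$ almost everywhere on $F$.
\end{proof}

\subsection{From curvature to the square function}

Equation~\eqref{zeta} recovers only the components $C(\xi+\eta)$ of the Pick form. To control the others we use its stress tensor
$$
Q_{ab}:=C_{acd}C_b{}^{cd}-\tfrac12|C|^2g_{ab}\,.
$$

\begin{lemma}\label{stress}
Wherever $\epsilon$ is sufficiently small,
$$
\dv\big(W\,Q(\eta)\big)\geq W\big(\tfrac12|C|^2-n\,|C(\eta)|^2\big)\,.
$$
\end{lemma}

\begin{proof}
Since $\nabla C$ is symmetric and trace-free, $\nabla^aC_{acd}=0$ and $C^{acd}\nabla_aC_{bcd}=\frac12\nabla_b|C|^2$. Thus $Q$ is divergence-free. Using~\eqref{riccati} and $\nabla W=W(\eta-n\xi)$, we compute
\begin{align*}
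W^{-1}\dv\big(W\,Q(\eta)\big)&=\operatorname{tr}Q-n\,Q(\eta,\xi)-\ip Q{C(\eta)}\\
&=\big(1-\tfrac n2E\big)|C|^2-n\ip{C(\eta)}{C(\xi)}-\ip Q{C(\eta)}\\
&=|C|^2-n\,|C(\eta)|^2+O(\epsilon)\,|C|^2\,.\qedhere
\end{align*}
\end{proof}

\begin{proposition}\label{backward}
For almost every $p$ with $\kappa(p)>0$ we have $S_R(p)<\infty$.
\end{proposition}

\begin{proof}
By Lemma~\ref{values}, the function $a$ is bounded on the ray to each such $p$. So by Remark~\ref{egorov} it suffices to treat a regular set $F$ with $a$ bounded on $\mathcal T_F$. As $a$ is Lipschitz, it is then bounded on $\{d_F\leq R+4\}$.

Let $\chi$ and $\chi_1$ be the cutoffs of Lemma~\ref{cutoff} with $(R_0,R_1)$ equal to $(R+3,R+4)$ and $(R+1,R+2)$ respectively. Take $T$ large enough for both of them and for Lemma~\ref{stress}.

For $\Phi(a)=a$, Proposition~\ref{divergence} reads $\dv(WY_\Phi)=W(|\zeta|^2+nEa)$. The field $Y_\Phi$ is bounded on $\operatorname{supp}\chi$, and $WE\,dV=dx$. Hence Lemma~\ref{cutoff}(c) gives
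$$
\int_{\Omega_T}\chi\,|\zeta|^2\,W\,dV<\infty\,.
$$

By~\eqref{zeta} and Lemma~\ref{compact}, $a$ solves a linear elliptic equation with no zeroth order term, whose coefficients are bounded with all their derivatives. Interior estimates therefore give $|\nabla\zeta|^2(z)\leq M\int_{B(z,1)}|\zeta|^2dV$. Also, by the first equation in~\eqref{zeta},
$$
|C(\eta)|\leq M\big(|\nabla\zeta|+|\zeta|\big)\,.
$$
The weight $W$ varies by a bounded factor on unit balls, and $\chi=1$ on the unit neighbourhood of $\operatorname{supp}\chi_1$. So Fubini's theorem yields $\int_{\Omega_T}\chi_1|C(\eta)|^2\,W\,dV<\infty$. The field $Q(\eta)$ is bounded, so Lemmas~\ref{stress} and~\ref{cutoff}(c) now give
\begin{equation}\label{pick}
\int_{\Omega_T}\chi_1\,|C|^2\,W\,dV<\infty\,.
\end{equation}

Finally, let $z(s)$ run over $[0,p)\cap\Omega_T$. Outside a fixed compact set, each point of $\Gamma_R(p)$ lies in $B(z(s),R+1)$ for an interval of $s$ of length at least $1/M$. Thus
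$$
S_R(p)\leq M+M\int ds\int_{B(z(s),R+1)}|C|^2\,dV\,.
$$
Integrate over $p\in F$, use~\eqref{polar}, and exchange the order of integration as before. This gives
$$
\int_FS_R\,dm\leq M+M\int_{\{d_F\leq R+1\}}|C|^2\,W\,dV\,,
$$
which is finite by~\eqref{pick}.
\end{proof}

Propositions~\ref{forward} and~\ref{backward} together prove Theorem~\ref{main}.

\section{Planar domains}\label{plane}

Now let $n=2$, so that $K+1=\frac12|C|^2$. We take Brownian motion to have generator $\Delta$. It does not explode, because $K\geq-1$. For a bounded smooth potential $V\geq0$, put
$$
f_V(z):=\mathbb E_z\exp\Big(-\int_0^\infty V(B_t)\,dt\Big)\,.
$$
By the Feynman--Kac formula, $f_V$ is the decreasing limit of the solutions of $\Delta f=Vf$ with boundary value $1$ on an exhaustion of $\Omega$. It is a solution itself, and it dominates every solution with $|f|\leq1$ (see~\cite{Grigoryan}). Taking $V=K+1$ shows that conditions (ii) and (iii) of Theorem~\ref{planar} are equivalent. To relate them to (i) we first use a different potential.

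\begin{proposition}\label{FK}
Let $V:=\frac34|\zeta|^2$ and $u:=(\varphi\psi)^{-1/2}$. Then
$$
\int_{\partial\Omega}\kappa_0^{1/2}\,dm=2\int_\Omega f_V\,u^3\,dV\,.
$$
\end{proposition}

\begin{proof}
For $\Phi=k^{1/2}$ we have $WY_\Phi=-\nabla u$. So Proposition~\ref{divergence} becomes
$$
\Delta u=Vu-2u^3\,.
$$
Theorem~\ref{area} states that $u^3$ and $Vu$ are integrable, and that $\int\kappa_0^{1/2}dm=\int(2u^3-Vu)\,dV$.

Let $\delta>0$ be a regular value of $u$. The set $D_\delta:=\{u>\delta\}$ is relatively compact. Let $f_\delta$ solve $\Delta f_\delta=Vf_\delta$ there, with boundary value $1$. Green's formula for $f_\delta$ and $u-\delta$ gives
$$
\int_{D_\delta}f_\delta\,(2u^3-\delta V)\,dV=\int_{\partial D_\delta}|\nabla u|=\int_{D_\delta}(2u^3-Vu)\,dV\,.
$$
On $D_\delta$ we have $0\leq f_\delta\leq1$ and $\delta V\leq uV$. Let $\delta\to0$ and use dominated convergence.
\end{proof}

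\begin{lemma}\label{paths}
Put $I_t:=\int_0^t|\zeta|^2(B_s)\,ds$ and $J_t:=\int_0^t|C|^2(B_s)\,ds$. Almost surely, $I_\infty$ and $J_\infty$ are both finite or both infinite.
\end{lemma}

\begin{proof}
Let $N:=\frac12(\xi+\eta)$. Equations~\eqref{riccati}--\eqref{euler} become
\begin{gather*}
\nabla\zeta=-N\otimes\zeta-\zeta\otimes N-2C(N)\,,\qquad
\nabla N=g-N\otimes N-\tfrac14\zeta\otimes\zeta-\tfrac12C(\zeta)\,,\\
\Delta a=-2\ip N\zeta\,,\qquad|N|^2=1-E+\tfrac14|\zeta|^2\,.
\end{gather*}
In dimension two we also have $|C(N)|^2=\frac12|C|^2|N|^2$.

Suppose first that Brownian motion is recurrent. Then $\Omega$ is not an ellipse, so $C$ vanishes on no open set. Since $N\neq0$ near the boundary, the first equation shows that $\zeta\not\equiv0$. By recurrence, both integrals diverge.

Now suppose that it is transient. Bochner's formula and $K\geq-1$ give
\begin{align*}
\tfrac12\Delta|\zeta|^2&=|\nabla\zeta|^2-2\,\nabla N(\zeta,\zeta)-2\,\nabla\zeta(N,\zeta)+K|\zeta|^2\\
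&\geq\big(4|N|^2-3\big)|\zeta|^2+2|N|^2|C|^2-M|C||\zeta|\,,
\end{align*}
where we have dropped the non-negative terms $6\ip N\zeta^2+\frac12|\zeta|^4$. So outside the compact set $\{E\geq\frac1{16}\}$,
$$
\Delta|\zeta|^2\geq|\zeta|^2+|C|^2-M|C||\zeta|\,.
$$
The path spends only a finite time in that compact set. Apply It\^o's formula to the bounded function $|\zeta|^2$ and use the Cauchy--Schwarz inequality. We obtain
$$
I_t+J_t\leq Z+|\mathcal M_t|+M\sqrt{I_tJ_t}\,.
$$
Here $Z$ is almost surely finite, and $\mathcal M$ is a continuous martingale whose quadratic variation is at most $MI_t$. Almost surely, $\mathcal M_t$ is bounded if $I_\infty<\infty$, and is $o(I_t)$ otherwise. In either case the inequality fails for large $t$ if exactly one of $I_\infty$ and $J_\infty$ is finite.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{planar}]
The affine perimeter is non-zero exactly when $\kappa>0$ on a set of positive measure. By Proposition~\ref{FK}, this happens exactly when $f_V\not\equiv0$, that is, when $I_\infty<\infty$ with positive probability. By Lemma~\ref{paths} this is condition (iii). We saw above that (ii) and (iii) are equivalent.
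\end{proof}

\subsection{Examples}

Our first example is a sufficient condition that involves only the cubic differential.

\begin{example}
Suppose that $(\Omega,g)$ is conformally the unit disc, with $g=\lambda|dz|^2$ and $C=\operatorname{Re}(F'''dz^3)$ for some $F$ in the Hardy space $H^2$. Then $\Omega$ has non-zero affine perimeter.

Indeed, $K\geq-1$, so Yau's Schwarz lemma~\cite{Yau} gives $\lambda\geq4(1-|z|^2)^{-2}$. Also $|C|^2dV$ is a constant multiple of $|F'''|^2\lambda^{-2}\,dx\,dy$. By conformal invariance of the Green function,
$$
\mathbb E_0\,J_\infty\leq M\int_{|z|<1}|F'''|^2(1-|z|^2)^4\log\frac1{|z|}\,dx\,dy\leq M\|F\|^2_{H^2}\,.
$$
So Theorem~\ref{planar} applies. The cubic differential need not be bounded in the hyperbolic norm here.
\end{example}

The last example shows that square integrability in Theorem~\ref{main} cannot be replaced by decay.

\begin{example}\label{singular}
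There are singular measures $\mu$ on the circle that are {\it symmetric}, meaning that $\mu(I)/\mu(I')\to1$ uniformly as adjacent arcs $I,I'$ of equal length shrink~\cite{Carleson}. Take such a $\mu$ with period $\pi$. Then $H''+H=\mu$ is solved by the support function $H$ of a centrally symmetric convex body. Let $\Omega$ be the interior of its polar. Its centro-affine curvature is $H^3$ times the density of the absolutely continuous part of $\mu$, so $\kappa=0$ almost everywhere.

In suitable projective charts, $\partial\Omega$ is the graph of $x\mapsto H(1,x)$, with $H$ extended homogeneously. The second derivative of this function is again locally symmetric. Hence its affine rescalings, about any points and at any vanishing scales, converge to a parabola. By (D), $|C|\to0$ at $\partial\Omega$, so the Blaschke metric has curvature tending to $-1$. Nevertheless, Theorem~\ref{main} shows that $S_R=\infty$ almost everywhere.
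\end{example}

\end{document}
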